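\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}

\title{The arrow polynomial and Khovanov homology do not detect the unknot up to virtualisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Bhandari, Dye and Kauffman that a virtual knot with arrow polynomial one is Z-equivalent to the unknot. Our counterexamples are explicit and almost classical. They also have the integral Khovanov homology and the $2$-strand bracket of the unknot, and none of them is Z-equivalent to a classical knot.

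Moreover, such knots are abundant. For some $c>0$ and all large $N$, those with at most $N$ crossings form at least $(cN)^{N/2}$ Z-equivalence classes. Up to an exponential factor, this is the square root of the number of all diagrams of that size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
A \textit{virtual knot diagram} is a generic immersion of an oriented circle into the plane in which each double point is either a \textit{classical crossing}, with over and under information, or a \textit{virtual crossing}. \textit{Virtual knots}, introduced by Kauffman~\cite{ka1}, are such diagrams up to the generalised Reidemeister moves. A virtual knot is \textit{classical} if it has a diagram without virtual crossings. By a crossing we mean a classical one.

The \textit{Z-move}, or \textit{virtualisation}, replaces a crossing $\sigma$ by $v\sigma v$. Here $v$ is a virtual crossing of the same two strands and the sign of $\sigma$ is kept. Two diagrams are \textit{Z-equivalent} if they are related by generalised Reidemeister moves and Z-moves.

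The Jones polynomial is invariant under the Z-move, and this gives many non-trivial virtual knots with Jones polynomial one. Fenn, Kauffman and Manturov~\cite{fkm} conjectured that the Z-move accounts for all of them. This turned out to be false. The counterexample $KS$ discussed in~\cite{ka2} and~\cite{kjrs} has four odd crossings and is detected by Manturov's parity bracket~\cite{ma2}.

One can try to save the conjecture by using a stronger invariant. The \textit{arrow polynomial} of Dye and Kauffman~\cite{dk}, which is equivalent to Miyazawa's polynomial~\cite{mi}, refines the Jones polynomial. Among the $108$ virtual knots with four crossings, $24$ have Jones polynomial one, but only four have arrow polynomial one, and these four are Z-equivalent to the unknot. This led Bhandari, Dye and Kauffman to the following statement, which is Conjecture 2.3 in~\cite{bdk}.

\begin{conj}\label{conj-bdk}
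A virtual knot with arrow polynomial one is Z-equivalent to the unknot.
\end{conj}

There are two other natural candidates for a repair. The first is \textit{Khovanov homology}, which was extended to virtual links over $\bZ$ by Manturov~\cite{ma1} and by Tubbenhauer~\cite{tu}. The two extensions are isomorphic by work of Nikonov~\cite{ni}. Khovanov homology is invariant under the Z-move and detects the unknot among classical knots~\cite{krm}, a combination that Dye, Kaestner and Kauffman~\cite{dkk} used to prove non-classicality results. The second is to allow only \textit{almost classical} knots in the sense of Silver and Williams~\cite{sw}. These have diagrams without odd crossings, so the obstruction behind $KS$ disappears.

We show that all three repairs fail, even if they are combined. In Definition~\ref{defn-knots} we associate a diagram $K_p$ to every permutation $p$ of $\{1,\dots,m\}$ that satisfies a mild condition, called \textit{admissibility}. The diagram has $n=2m+24$ crossings. One can take $m=6$, which gives $n=36$.

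\begin{thm}\label{thm-main}\textup{(\textbf{The counterexamples})}
Let $p$ be admissible.
\begin{itemize}
\item[(a)] The diagram $K_p$ is almost classical.
\item[(b)] Its arrow polynomial is one and its $2$-strand bracket is that of the unknot.
\item[(c)] Its Khovanov homology over $\bZ$ is that of the unknot, as a bigraded group.
\item[(d)] Every diagram Z-equivalent to $K_p$ has at least $n$ crossings and represents a non-classical knot.
\end{itemize}
In particular, Conjecture~\ref{conj-bdk} is false.
\end{thm}

\begin{thm}\label{thm-count}\textup{(\textbf{Their number})}
There is a constant $c>0$ such that, for all large $N$, the diagrams $K_p$ with at most $N$ crossings lie in at least $(cN)^{N/2}$ different Z-equivalence classes.
\end{thm}

For comparison, up to moves involving virtual crossings there are at most $(CN)^N$ diagrams with at most $N$ crossings, for some constant $C$. We know of no earlier counterexample to Conjecture~\ref{conj-bdk}.

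\section{A brief summary}\label{sec-sum}
The knots $K_p$ are connected sums of three diagrams of the unknot. Such sums can be non-trivial, as Kishino's knot shows, and they are known to be hard to detect. See Kishino and Satoh~\cite{ks} and Dye~\cite{dye} for the $1$- and $2$-strand brackets, and Rushworth~\cite{ru} for doubled Khovanov homology. The arrow polynomial does detect Kishino's knot~\cite{dk}. We therefore need summands that are invisible to the arrow polynomial, but whose sum cannot be undone with the help of Z-moves.

Each summand is a chain of bigons in which every bigon is blocked by the next one. The last bigon is blocked only by the point where the connected sum is formed. So the closure of a summand unravels by second Reidemeister moves, while in the sum no bigon is free. The permutation $p$ records the order in which the knot visits the bigons. The chain can be arranged such that the diagram is almost classical for every $p$.

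To show that the sum is really stuck we use the graph-valued $\mathfrak{sl}_3$ bracket of Kauffman and Manturov~\cite{km}, which needs no odd crossings. The following table collects the outcome.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Invariant} & \textbf{Value on $K_p$} & \textbf{Reason}\\
\hline
Arrow polynomial & trivial & Alexander numbering\\
\hline
$2$-strand bracket & trivial & only planar matchings occur\\
\hline
Khovanov homology & trivial & tensor product over $\bZ[X]/(X^2)$\\
\hline
$\mathfrak{sl}_3$ bracket & non-trivial & a web without $2$- and $4$-cycles\\
\hline
\end{tabular}
\end{center}

The paper is organised as follows.
\begin{itemize}
\item In Sec.~\ref{sec-knots} we define the diagrams $K_p$ and prove part (a) of Theorem~\ref{thm-main}.
\item Secs.~\ref{sec-poly} and~\ref{sec-kh} contain parts (b) and (c).
\item In Sec.~\ref{sec-web} we prove part (d) and Theorem~\ref{thm-count}. The combinatorial core is Proposition~\ref{prop-girth}.
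\item Sec.~\ref{sec-open} lists some questions that we leave open.
\end{itemize}

\subsection{Notation and remarks}
We describe diagrams by their Gauss codes. Rotate a crossing such that both strands point upwards. The strand from the bottom left to the top right has \textit{slope} $+$, and the other one has slope $-$. The crossing is positive if and only if the strand of slope $+$ is on top.

Walking along the knot gives a cyclic word in which every letter, i.e. every crossing, occurs twice. The two occurrences have opposite slopes, and one of them is over and the other under. Conversely, every such word comes from a diagram, which is unique up to moves involving virtual crossings, see~\cite{gpv} and~\cite{ka1}. The \textit{edges} of the diagram are the gaps between consecutive letters. We need two moves in this language.
\begin{itemize}
\item The Z-move exchanges the slopes of the two occurrences of a letter, and it also exchanges over and under. The underlying word does not change.
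\item Suppose that two letters are adjacent in two disjoint places, in either order. Suppose also that in one of these places both are over and have opposite slopes. Then a second Reidemeister move deletes both letters.
\end{itemize}

A \textit{long diagram} $L$ is given in the same way by a linear word. Its \textit{closure} $\widehat L$ is the associated cyclic word, with a base point on the edge where the ends were joined. For long diagrams on disjoint alphabets, the closure of the concatenation $LL'$ is a connected sum of $\widehat L$ and $\widehat{L'}$.

\begin{rem}
Our knots are oriented. Forgetting orientations does not affect Theorem~\ref{thm-main}, and it changes the count in Theorem~\ref{thm-count} by a factor of at most two.
\end{rem}

\section{The knots}\label{sec-knots}
\subsection{The definition}
\begin{defn}\label{defn-adm}(\textbf{Admissible permutations})
An ordering $p=(p_1,\dots,p_m)$ of $\{1,\dots,m\}$ with $m\geq 5$ is \textit{admissible} if
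\[
p_1\geq 4,\qquad p_m=m,\qquad |p_{k+1}-p_k|\geq 2\quad\text{for }1\leq k\leq m-1.
\]
We fix the admissible permutation $q=(4,2,5,1,3,6)$.
\end{defn}

\begin{defn}\label{defn-knots}(\textbf{The diagrams})
Let $p$ be admissible. Take letters $a_1,\dots,a_m$ and $b_1,\dots,b_m$, write slopes as superscripts, and define \textit{blocks}
\[
W_0=b_1^+a_1^-,\qquad W_i=a_i^+\,a_{i+1}^-\,b_{i+1}^+\,b_i^-\quad(1\leq i\leq m-1).
\]
Let $L_p$ be the long diagram
\[
L_p=b_m^-\;W_0\;W_{p_1}W_{p_2}\cdots W_{p_{m-1}}\;a_m^+ .
\]
Each of $a_i^{\pm}$ and $b_i^{\pm}$ appears exactly once. We declare the occurrences $a_i^-$ and $b_i^+$ to be over, and the others to be under.

Finally, $K_p$ is the closure of $L_pL_qL_q$, where the three factors, called \textit{summands}, are written on disjoint alphabets. It has $n=2m+24$ crossings.
\end{defn}

The crossings $a_i$ are negative and the crossings $b_i$ are positive. Hence, all these diagrams have writhe zero.

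\begin{ex}\label{ex-q}
We omit the slopes, which alternate and start with $-$. Then
\[
L_q=b_6\;\,b_1a_1\;\,a_4a_5b_5b_4\;\,a_2a_3b_3b_2\;\,a_5a_6b_6b_5\;\,a_1a_2b_2b_1\;\,a_3a_4b_4b_3\;\,a_6 .
\]
Three copies of this word give the $36$-crossing diagram $K_q$.
\end{ex}

\subsection{Basic properties}
\begin{lem}\label{lem-unravel}
The closure $\widehat{L_p}$ reduces to the crossingless diagram by $m$ second Reidemeister moves.
\end{lem}
\begin{proof}
In the closure, $a_m^+b_m^-$ are adjacent across the base point, and $a_m^-b_m^+$ are adjacent in $W_{m-1}$. The latter two are both over and have opposite slopes, so we can delete $a_m$ and $b_m$. This turns $W_{m-1}$ into $a_{m-1}^+b_{m-1}^-$, and we can delete $a_{m-1}$ and $b_{m-1}$ in the same way. We continue downwards. The last step removes $a_1^+b_1^-$ together with $W_0=b_1^+a_1^-$.
\end{proof}

\begin{defn}\label{defn-ac}(\textbf{Almost classical diagrams})
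An \textit{Alexander numbering} of a diagram assigns an integer, the \textit{height}, to every edge, subject to the following condition. At each crossing there is an $i\in\bZ$ such that the strand of slope $+$ passes from height $i$ to $i+1$, and the strand of slope $-$ passes from $i+1$ to $i$. A diagram with such a numbering is called \textit{almost classical}.

A \textit{source-sink orientation} is a choice of direction for every edge such that, at each crossing, both edges of one strand point inwards and both edges of the other strand point outwards.
\end{defn}

\begin{lem}\label{lem-ac}
The diagrams $\widehat{L_p}$ and $K_p$ are almost classical and have source-sink orientations. The same holds for the closure of any product of such summands.
\end{lem}
\begin{proof}
In each of these cyclic words the slopes alternate. Give height $1$ to the edges following a $+$ and height $0$ to the edges following a $-$. This is an Alexander numbering, with $i=0$ at every crossing. Now direct the edges of height $0$ along the knot and those of height $1$ against it. Then the strand of slope $+$ points inwards on both sides, and the strand of slope $-$ points outwards on both sides.
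\end{proof}

This proves Theorem~\ref{thm-main}(a).

\section{The polynomial invariants}\label{sec-poly}
\subsection{The arrow polynomial}
We recall the definition from~\cite{dk}. Put $\delta=-A^2-A^{-2}$. The Kauffman bracket of a diagram $D$ is
\[
\langle D\rangle=\sum_S A^{\alpha(S)-\beta(S)}\delta^{|S|-1},
\]
where the state $S$ has $\alpha(S)$ smoothings of type $A$, $\beta(S)$ smoothings of type $A^{-1}$, and $|S|$ loops.

For the arrow polynomial, each smoothing that disrespects the orientation is drawn with two cusps. The \textit{sink cusp} joins the two incoming edges and the \textit{source cusp} joins the two outgoing edges. Two consecutive cusps on a loop cancel if their acute angles lie on the same side of the loop. A loop with $2k$ cusps left after all cancellations contributes a further factor $\mathsf K_k$ to the summand of $S$. Here $\mathsf K_0=1$ and the other $\mathsf K_k$ are variables. The normalisation by the writhe plays no role for us.

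The next lemma is known, see Nakamura, Nakanishi, Satoh and Tomiyama~\cite{nnst}. We include the short proof.

\begin{lem}\label{lem-arrow}
The arrow polynomial of an almost classical diagram equals its Kauffman bracket.
\end{lem}
\begin{proof}
Draw a crossing with both strands pointing upwards. Its two left edges have some height $i$, and its two right edges have height $i+1$. So, as we travel along a loop of a state, the height is constant at oriented smoothings and changes by $\pm 1$ at each cusp.

At a sink cusp the height goes up if and only if the acute angle is on our right. At a source cusp it goes up if and only if the acute angle is on our left. Since sink and source cusps alternate, two consecutive cusps cancel if and only if they change the height in opposite directions.

The changes sum to zero around the loop, and this remains true after a cancellation. Thus, as long as there are cusps, some consecutive pair cancels. Every loop contributes $\mathsf K_0=1$.
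\end{proof}

\begin{prop}\label{prop-arrow}
The arrow polynomial and the Jones polynomial of $K_p$ are one.
\end{prop}
\begin{proof}
Every state of a long diagram consists of one arc and some loops. Hence, the bracket is multiplicative under concatenation. By Lemma~\ref{lem-unravel} we get $\langle K_p\rangle=\langle\widehat{L_p}\rangle\langle\widehat{L_q}\rangle^2=1$. The writhe is zero, so the claim follows from Lemmata~\ref{lem-ac} and~\ref{lem-arrow}.
\end{proof}

\subsection{The $2$-strand bracket}
The \textit{$2$-strand bracket} of $D$ is the bracket of the link diagram $D^{(2)}$ formed by two parallel copies of $D$.

\begin{prop}\label{prop-cable}
We have $\langle K_p^{(2)}\rangle=\delta$, which is the value for the crossingless unknot.
\end{prop}
\begin{proof}
Let $L$ be one of the summands. Then $L^{(2)}$ is a tangle with four ends. We first give it a source-sink orientation. Along each edge of $L$, direct the left copy forwards and the right copy backwards. Each crossing of $L$ gives a square of four crossings. Direct each side of this square against the two edges that continue it. Along each of the four strands the two crossings are then a sink and a source, and at each of the four crossings a sink of one strand meets a source of the other.

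Both smoothings of a crossing are compatible with a source-sink orientation. So the arcs of any state run from an inward pointing end to an outward pointing end. The inward ends are the left one at the start and the right one at the finish. Hence, only two matchings of the ends occur, namely the identity $1$ and the cup-cap $e$. The state sum of $L^{(2)}$ is therefore $x\cdot 1+y\cdot e$ for some $x,y\in\bZ[A^{\pm1}]$.

Closing $L^{(2)}$ by parallel strands gives $\widehat L^{(2)}$, which has bracket $\delta$ by Lemma~\ref{lem-unravel}. Closing it by a cup and a cap gives the boundary of a thin band along $L$. The band retracts by second Reidemeister moves and moves involving virtual crossings, so its boundary has bracket $1$. We obtain
\[
x\delta+y=\delta,\qquad x+y\delta=1 .
\]
As $\delta^2\neq 1$, we have $x=1$ and $y=0$. The state sums of the three summands multiply, and the claim follows.
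\end{proof}

Propositions~\ref{prop-arrow} and~\ref{prop-cable} prove Theorem~\ref{thm-main}(b).

\section{The Khovanov complex}\label{sec-kh}
\subsection{Diagrams with a source-sink orientation}
Let $\cA=\bZ[X]/(X^2)$, with multiplication $\mu$ and comultiplication
\[
\Delta(1)=1\otimes X+X\otimes 1,\qquad\Delta(X)=X\otimes X.
\]
The involution $\Phi$ with $\Phi(1)=1$ and $\Phi(X)=-X$ satisfies
\begin{equation}\label{eq-skew}
\Phi\circ\mu\circ(\Phi\otimes\Phi)=\mu,\qquad(\Phi\otimes\Phi)\circ\Delta\circ\Phi=-\Delta .
\end{equation}

We use the virtual Khovanov complex in the form given in Secs.~4 and~5 of~\cite{tu}. One orients the circles of every resolution arbitrarily and assigns a tensor factor $\cA$ to each circle. A saddle that preserves the number of circles is sent to zero. Any other saddle is sent to $\pm\mu$ or $\pm\Delta$, with two modifications.
\begin{itemize}
\item The map is composed with $\Phi$ on each participating circle whose orientation near the crossing differs from a standard one. The standard orientations before and after the saddle are induced by one of the two local source-sink orientations of the crossing.
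\item It acts by $\Phi$ on each other circle whose orientation changes.
\end{itemize}
It is proved in~\cite{tu} that, with the signs specified there, all faces anti-commute, and that different choices of orientations give isomorphic complexes. The homology is an invariant of the virtual knot, and its graded Euler characteristic is the unnormalised Jones polynomial.

Suppose that $D$ has a source-sink orientation. It orients all resolutions, and it makes every saddle an oriented cobordism. In particular, every saddle merges two circles or splits one. Hence, we can also form the \textit{ordinary} complex $C(D)$, which uses the maps $\mu$ and $\Delta$ with the signs and shifts of the classical construction. The following comparison goes back to Manturov~\cite{ma1}.

\begin{lem}\label{lem-ordinary}
If $D$ has a source-sink orientation, then its virtual Khovanov complex is isomorphic to $C(D)$.
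\end{lem}
\begin{proof}
Orient all resolutions by the source-sink orientation. Circles away from a saddle keep their orientation. At the saddle, either all participating circles have the standard orientation or none has. By~\eqref{eq-skew}, each edge of the cube therefore carries $\pm\mu$ or $\pm\Delta$.

Without signs, the two composites around a face are the maps of the same oriented cobordism. They are equal, and they are non-zero, since they do not kill $1\otimes\dots\otimes 1$. Anti-commutativity thus forces the product of the four signs on each face to be $-1$, as it is in $C(D)$. The quotient of the two sign assignments is a $1$-cocycle on the cube, and hence a coboundary. Changing signs at the vertices accordingly gives the isomorphism.
\end{proof}

\subsection{Connected sums}
Let $L$ be a long diagram whose closure has a source-sink orientation. Acting on the circle through the base point makes $C(\widehat L)$ a bounded complex of finitely generated free $\cA$-modules.

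Let $L$ and $L'$ be products of our summands. A resolution of $\widehat{LL'}$ is a pair of resolutions of $\widehat L$ and $\widehat{L'}$ with the two base circles joined. The maps $\mu$ and $\Delta$ are $\cA$-linear with respect to each tensor factor. So, as for classical knots~\cite{kh}, we have an isomorphism of complexes of $\cA$-modules
\begin{equation}\label{eq-tensor}
C(\widehat{LL'})\cong C(\widehat L)\otimes_{\cA}C(\widehat{L'}),
\end{equation}
where we disregard the quantum grading.

The moves in Lemma~\ref{lem-unravel} pass over the base point, so they do not directly give an equivalence of $\cA$-modules. The following lemma deals with this.

\begin{lem}\label{lem-module}
Let $C$ be a bounded complex of finitely generated free $\cA$-modules. Assume that its homology is concentrated in degree zero and is a free abelian group of rank two. Then $C$ is homotopy equivalent over $\cA$ to the module $\cA$ in degree zero.
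\end{lem}
\begin{proof}
Let $Z=\ker(C^0\to C^1)$ and $M=H^0(C)$. The bounded exact sequence
\[
0\to Z\to C^0\to C^1\to\cdots
\]
splits, because the $C^i$ are projective. Hence, $Z$ is projective and $C$ is homotopy equivalent to $\cdots\to C^{-1}\to Z$.

The bounded exact sequence $\cdots\to C^{-1}\to Z\to M\to 0$ consists of free abelian groups, so it stays exact under $(-)^*=\Hom_{\bZ}(-,\bZ)$. Since $\cA^*\cong\cA$, this duality preserves finitely generated projective $\cA$-modules. By the first argument the dual sequence splits and $M^*$ is projective. Thus, $M$ is projective and $C\simeq M$.

Finally, a basis of the free abelian group $M/XM$ lifts to an $\cA$-basis of $M$, because $X$ is nilpotent and $M$ is projective. Comparing ranks gives $M\cong\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(c)]
Let $L$ be a summand of $K_p$. By Lemmata~\ref{lem-unravel},~\ref{lem-ac} and~\ref{lem-ordinary}, the complex $C(\widehat L)$ has the homology of the unknot. So $C(\widehat L)\simeq\cA$ over $\cA$ by Lemma~\ref{lem-module}, and~\eqref{eq-tensor} gives
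\[
C(K_p)\simeq\cA\otimes_{\cA}\cA\otimes_{\cA}\cA=\cA.
\]
By Lemma~\ref{lem-ordinary} again, the Khovanov homology of $K_p$ is $\bZ^2$ in homological degree zero. Its graded Euler characteristic is that of the unknot by Proposition~\ref{prop-arrow}. Hence, the two generators have quantum degrees $\pm1$.
\end{proof}

\section{The $\mathfrak{sl}_3$ bracket}\label{sec-web}
\subsection{Abstract webs}
A \textit{web} is a finite directed trivalent graph in which each vertex is a source or a sink. Multiple edges and circles without vertices are allowed. Webs are abstract graphs, considered up to isomorphism, and they carry no cyclic orders at the vertices. We impose Kuperberg's relations~\cite{ku} at the classical value of the parameter.
\begin{itemize}
\item A circle can be removed at the cost of a factor $3$.
\item A $2$-cycle can be removed, joining its two outer edges, at the cost of a factor $2$.
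\item A web with a $4$-cycle is the sum of the two webs obtained by deleting a pair of opposite sides of the cycle and suppressing the four resulting vertices of valency two.
\end{itemize}
A web is \textit{irreducible} if it has no circles, no $2$-cycles and no $4$-cycles. The empty web is irreducible.

A crossing $u$ of a diagram $D$ can be resolved in two ways. One is the oriented smoothing. The other, the \textit{singular} one, ends the two incoming edges in a sink $u_{\mathrm{in}}$, starts the two outgoing edges at a source $u_{\mathrm{out}}$, and adds a \textit{middle edge} from $u_{\mathrm{out}}$ to $u_{\mathrm{in}}$. For a set $S$ of crossings, let $D_S$ be the web with singular resolutions exactly at $S$. We write $\Gamma(D)$ for the web in which all crossings are singular.

We use the following result, which is the case $A=1$ of the construction in Sec.~3 of~\cite{km}.

\begin{thm}\label{thm-km}\textup{(\textbf{Kauffman--Manturov})}
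Applying the relations in any order reduces a web $w$ to the same element $f(w)$ of the free abelian group on irreducible webs. The sum
\[
[[D]]=\sum_S(-1)^{|S|}f(D_S)
\]
is invariant under the generalised Reidemeister moves and the Z-move. For a classical knot it is a multiple of the empty web.
\end{thm}

The next consequence is also due to them.

\begin{lem}\label{lem-top}
Let $D$ have $n>0$ crossings and let $\Gamma(D)$ be irreducible. Then $\Gamma(D)$ is the unique web with the largest number of vertices that occurs in $[[D]]$. Every diagram Z-equivalent to $D$ has at least $n$ crossings and represents a non-classical knot.
\end{lem}
\begin{proof}
The web $D_S$ has $2|S|$ vertices, and no relation increases this number. So $\Gamma(D)$, which has $2n$ vertices, occurs with coefficient $(-1)^n$, and all other webs in $[[D]]$ are smaller. For a diagram with fewer than $n$ crossings no web with $2n$ vertices occurs. For a classical knot only the empty web occurs.
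\end{proof}

\subsection{The web of $K_p$}
For a letter $u$ of a cyclic word, let $N(u)$ be the triple consisting of $u$ and the two letters that follow its two occurrences. The three edges at $u_{\mathrm{out}}$ lead to the sinks $v_{\mathrm{in}}$ with $v\in N(u)$. Hence, $\Gamma(D)$ has a $2$-cycle if and only if some triple has a repeated entry. It has a $4$-cycle if and only if the triples of two different letters have two letters in common.

\begin{prop}\label{prop-girth}
If $p$ is admissible, then $\Gamma(K_p)$ is irreducible.
\end{prop}
\begin{proof}
Consider one of the three summands. To save notation we write it as $L_p$; only admissibility will be used. Let $b'$ be the first letter of the cyclically next summand.

Define $s(p_k)=p_{k+1}$ for $1\leq k\leq m-1$. The map $s$ is injective on $\{1,\dots,m-1\}$, it omits the value $p_1$, and $|s(i)-i|\geq 2$. For $i\geq 1$ the block $W_i$ is followed by the letter $a_{s(i)}$. Reading off Definition~\ref{defn-knots} we find, for $2\leq i\leq m-1$,
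\begin{align*}
N(a_1)&=\{a_1,a_2,a_{p_1}\}, & N(b_1)&=\{b_1,a_1,a_{s(1)}\},\\
N(a_i)&=\{a_i,a_{i+1},b_i\}, & N(b_i)&=\{b_i,b_{i-1},a_{s(i)}\},\\
N(a_m)&=\{a_m,b_m,b'\}, & N(b_m)&=\{b_m,b_{m-1},b_1\}.
\end{align*}
Each triple contains three pairs. We list all these pairs and check that each consists of two different letters and appears only once.

\textit{Two letters $a$.} The pairs of indices are $\{i,i+1\}$ for $1\leq i\leq m-1$, and
\[
\{1,p_1\},\qquad\{2,p_1\},\qquad\{1,s(1)\}.
\]
We have $p_1\geq4$ and $s(1)\geq 3$, so in each of the last three pairs the indices differ by at least two. These three pairs are distinct, since $s(1)\neq p_1$.

\textit{Two letters $b$ of the same summand.} The pairs of indices are $\{i-1,i\}$ for $2\leq i\leq m$, and $\{1,m-1\}$ and $\{1,m\}$. They are distinct, since $m\geq 5$.

\textit{A letter $a$ and a letter $b$ of the same summand.} For fixed $j$, the indices of the letters $a$ that are paired with $b_j$ are as follows.
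\[
\begin{array}{ll}
1,\ s(1),\ s(2) & \text{for }j=1,\\
j,\ j+1,\ s(j),\ s(j+1) & \text{for }2\leq j\leq m-2,\\
m-1,\ m,\ s(m-1) & \text{for }j=m-1,\\
m & \text{for }j=m.
\end{array}
\]
The entries of each row are distinct, because $s$ is injective and $|s(i)-i|\geq2$.

\textit{Letters of different summands.} The pairs are $\{a_m,b'\}$ and $\{b_m,b'\}$. They join our summand to the next one. Since there are three summands, the pairs that arise in this way from the other two summands join different pairs of summands.

So $\Gamma(K_p)$ has neither $2$-cycles nor $4$-cycles. It has no circles either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(d)]
Combine Proposition~\ref{prop-girth} with Lemma~\ref{lem-top}.
\end{proof}

\begin{rem}
The last case of the check explains the number of summands. With one summand we would have $b'=b_m$, giving the $2$-cycle that starts the reduction in Lemma~\ref{lem-unravel}. With two summands the pair $\{b_m,b'\}$ would appear twice.
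\end{rem}

\subsection{Counting}
\begin{proof}[Proof of Theorem~\ref{thm-count}]
Let $m=2r+1$ with $r\geq 3$, so that $n=4r+26$. Consider the orderings of the form
\[
p=(4,\ \text{the numbers }6,8,\dots,2r,\ 2,\ 5,\ \text{the odd numbers other than }5\text{ and }m,\ m),
\]
where the two groups of numbers are listed in any order. Neighbours have the same parity, except for $2$ and $5$. So all these orderings are admissible, and there are $(r-2)!\,(r-1)!$ of them.

The linear word $L_pL_qL_q$ determines $p$, even if its letters are renamed. Indeed, the positions of the blocks are fixed. The block $W_1$ is the one whose outer letters are the letters of $W_0$. Inductively, $W_{i+1}$ is the block whose outer letters are the inner letters of $W_i$.

Next, a given web $\Gamma$ with $2n$ vertices is the web $\Gamma(D)$ of at most $2n\cdot 6^n$ linear words, up to renaming. Such a word is recovered from three choices:
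\begin{itemize}
\item the middle edge at each of the $n$ sources, in at most $3^n$ ways;
\item the way the two strands pass through each crossing, in $2^n$ ways;
\item the edge on which the word starts, in $2n$ ways.
\end{itemize}

By Theorem~\ref{thm-km}, Lemma~\ref{lem-top} and Proposition~\ref{prop-girth}, Z-equivalent diagrams $K_p$ and $K_{p'}$ have isomorphic webs. Thus, our diagrams lie in at least
\[
\frac{(r-2)!\,(r-1)!}{2n\cdot 6^n}
\]
classes. Given $N$, take $r=\lfloor (N-26)/4\rfloor$. Then $n\leq N$, and by Stirling's formula the logarithm of this number is $\tfrac N2\log N-O(N)$.
\end{proof}

\section{Open issues}\label{sec-open}
We finish with some questions that our results do not answer.
\begin{itemize}
\item The knots $K_p$ are connected sums, and we have not tried to minimise their size. What is the smallest counterexample to Conjecture~\ref{conj-bdk}?
\item Is the exponent $N/2$ in Theorem~\ref{thm-count} optimal among all virtual knots with trivial Khovanov homology and arrow polynomial?
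\item Dye~\cite{dye} conjectured that the $3$-strand bracket detects every non-trivial virtual knot. The proof of Proposition~\ref{prop-cable} does not extend to three strands, since a non-planar matching is then compatible with the source-sink orientation. The knots $K_p$ are natural test cases.
\item The \textit{virtualisation conjecture} asserts that Z-equivalent classical knots are isotopic, see e.g.~\cite{im}. Our examples say nothing about it, because their Z-equivalence classes contain no classical knots.
\end{itemize}

\end{document}
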